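\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Black hole solutions of the fractional Einstein field equations in $n+2$ dimensional spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct exact black hole solutions of the fractional Einstein equations, in which the Christoffel symbols contain a derivative of order $\eta$ and the curvature one of order $\gamma$. We use the weighted Riemann--Liouville derivative of Contreras, Di Teodoro and Mena in the limit where its lower terminal sits at the horizon of a tortoise-type coordinate. In every dimension $n+2\geq3$, and for all $0<\eta\leq\gamma\leq1$ with $\eta<1$, we obtain vacuum solutions with an analytic bifurcate horizon. They are given by convergent series and are uniquely fixed by the horizon size and one further constant. The method also solves the equations for any static analytic source, which rules out a fractional Bianchi identity. For $\Lambda\leq0$, when the orders tend to one with $\gamma$ ahead of $\eta$ and the further constant is suitably chosen, the solutions extend over arbitrarily large parts of the exterior and converge to the Ba\~nados--Teitelboim--Zanelli and Schwarzschild(--anti-de Sitter) black holes.
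\end{abstract}
\maketitle

\section{Introduction}

Non-local operators are among the tools being tried in the search for a quantum theory of gravity, and derivatives of non-integer order form a natural family of them. Whatever their role at the quantum level, they lead to classical field equations, and one would like to know whether those equations admit black holes.

In \cite{Munk}, Riemann--Liouville derivatives are inserted in the Christoffel symbols. In \cite{Calc}, this prescription is developed for a general operator and then for combinations of Liouville and Weyl derivatives, and it is observed that the commutator of covariant derivatives is no longer given by the curvature. Black holes are reported in \cite{Vac}, for a theory based on nonholonomic frames and a distinguished connection, and in \cite{DC}, where fractional derivatives are introduced after the classical equations have been reduced by symmetry. Those field equations differ from the ones studied here, which are
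\begin{align}
\Gamma^{\mu}_{\nu\lambda}&=\tfrac12 g^{\mu\delta}\left(D^\eta_\nu g_{\delta\lambda}+D^\eta_\lambda g_{\delta\nu}-D^\eta_\delta g_{\nu\lambda}\right),\label{chr}\\
\mathcal R_{\mu\nu}&=D^\gamma_\delta\Gamma^\delta_{\mu\nu}-D^\gamma_\nu\Gamma^\delta_{\mu\delta}+\Gamma^\lambda_{\mu\nu}\Gamma^\delta_{\delta\lambda}-\Gamma^\lambda_{\mu\delta}\Gamma^\delta_{\nu\lambda},\label{ric}\\
\mathcal G_{\mu\nu}+\Lambda g_{\mu\nu}&=8\pi T_{\mu\nu},\qquad \mathcal G_{\mu\nu}=\mathcal R_{\mu\nu}-\tfrac12\mathcal R g_{\mu\nu}.\label{efe}
\end{align}
Following \cite{CDM}, we take (\ref{efe}) as fundamental and count the additional tensor produced by an action principle \cite{Calc} as part of $T_{\mu\nu}$. By vacuum we mean that this total source vanishes.

The closest work to ours is \cite{CDM}. There, Contreras, Di Teodoro and Mena introduce a weighted derivative that annihilates constants and write (\ref{efe}) for static circular metrics in $2+1$ dimensions. They insert the classical Ba\~nados--Teitelboim--Zanelli (BTZ) metric \cite{BTZ} and compute the matter needed to support it, to leading order as $\gamma\to1$ and then $\eta\to1$. They leave open how to solve the integro-differential system, whether there is a fractional metric tending to the classical one, whether a Bianchi identity holds, and how to treat higher dimensions. More recently, an exact flat cosmology was found in \cite{LC} from an eigenfunction of the Caputo derivative, with energy conservation imposed as a separate condition. We know of no black hole solution of (\ref{chr})--(\ref{efe}).

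In this work we construct such solutions and address these four questions. The main idea is to leave all three functions of the static metric free. In General Relativity one of them is pure gauge and one equation is redundant. For fractional orders the redundant equation becomes independent and fixes the radial coordinate, so that the system is exactly determined.

Since the theory is not generally covariant, the operator and the chart are part of the model. We make two choices. The lower terminal of the derivative of \cite{CDM} is sent to $-\infty$, where we place the horizon. Also, when the horizon is curved, as in the Schwarzschild case, derivatives along it are ordinary ones. The second choice plays no role in $2+1$ dimensions or for planar horizons.

Section \ref{form} collects the properties of the derivative. Section \ref{eqs} derives and solves the field equations, Section \ref{lim} proves the classical limit, and Section \ref{concl} discusses what remains open. One algebraic reduction is left to the appendix.

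\section{Formalism}\label{form}

We first recall the operator of \cite{CDM}, with the weights that make it vanish on constants.

\begin{defn}
For $0<\eta<1$, the weighted Riemann--Liouville derivative with terminal $r_0$ is
\begin{equation}
d^\eta h(r)=\frac{(r-r_0)^{1-\eta}}{\Gamma(1-\eta)}\frac{d}{dr}\left[(r-r_0)^{\eta-1}\int_{r_0}^r\frac{h(t)\,dt}{(r-t)^\eta}\right].
\end{equation}
\end{defn}
Substituting $t=r_0+(r-r_0)s$ and differentiating under the integral gives
\begin{equation}\label{wc}
d^\eta h(r)=\frac1{\Gamma(1-\eta)}\int_{r_0}^r\frac{t-r_0}{r-r_0}\,\frac{h'(t)\,dt}{(r-t)^\eta}.
\end{equation}

\begin{rem}
A horizon at a finite distance above the terminal is an obstruction. Suppose that $F=-g_{tt}$ is $C^1$, has one sign on $(r_0,r_H)$ and vanishes at $r_H$. Integration by parts in (\ref{wc}) makes $d^\eta F(r_H)$ a nonzero multiple of
\[
\int_{r_0}^{r_H}F(t)\,\partial_t\left[(t-r_0)(r_H-t)^{-\eta}\right]dt\neq0 .
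\]
Hence $\Gamma^t_{tr}=d^\eta F/2F$ is not integrable at $r_H$, and the integral defining its fractional derivative diverges beyond that point. This affects the BTZ metric in the chart used in \cite{CDM}.
\end{rem}

We therefore put the terminal at the horizon, which in a tortoise coordinate lies at $-\infty$. If $h'$ decays exponentially there, (\ref{wc}) converges as $r_0\to-\infty$ to the Liouville derivative. We write it in Marchaud's form \cite{SKM}.

\begin{defn}
For $0<\eta<1$ and $\beta>0$, let
\begin{align}
D^\eta h(r)&=\lim_{\epsilon\to0}\int_\epsilon^\infty[h(r)-h(r-s)]\,\kappa_\eta(s)\,ds,\qquad \kappa_\eta(s)=\frac{\eta\, s^{-1-\eta}}{\Gamma(1-\eta)},\\
I^\beta h(r)&=\frac1{\Gamma(\beta)}\int_0^\infty s^{\beta-1}h(r-s)\,ds .
\end{align}
We set $D^1=d/dr$, and $I^0$ is the identity.
\end{defn}

The derivative annihilates constants, and $D^\eta e^{kr}=k^\eta e^{kr}$ for $k>0$. If $\zeta$ is continuous and vanishes on a left half-line, then $D^\eta I^\gamma\zeta=I^{\gamma-\eta}\zeta$ for $\eta\leq\gamma$ \cite[\S\S5--6]{SKM}. The next lemma will take the place of the chain rule. All its functions are defined on a left half-line.

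\begin{lem}\label{tools}
Let $\frac12\leq\eta<1$ and $m(s)=\min(s^\eta,1)$. The constants $C$ below do not depend on $\eta$.
\begin{enumerate}
\item[(i)] $|D^\eta h-h'|\leq C(1-\eta)\|h\|_{C^2}$.
\item[(ii)] Suppose $|\zeta(r)|\leq e^{Nr}$ with $N\geq1$. Then $|I^\beta\zeta(r)|\leq N^{-\beta}e^{Nr}$. For $\eta\leq\beta\leq1$, also $|I^\beta\zeta(r)-I^\beta\zeta(r-s)|\leq3e^{Nr}m(s)$.
\item[(iii)] Let $\Psi$ be smooth with compact support, and let the vector function $Y$ satisfy $|Y(r)-Y(r-s)|\leq M m(s)$. Wherever $D^\eta Y$ exists,
\begin{equation}\label{chain}
D^\eta\Psi(Y)=\nabla\Psi(Y)\cdot D^\eta Y-E[Y],
\end{equation}
where $E[Y]$ is continuous and $|E[Y]|\leq C(1-\eta)$. Let $\tilde Y$ be a second such function and $Z=Y-\tilde Y$. If $|Z(r)|\leq d$ and $|Z(r)-Z(r-s)|\leq d\,m(s)$ for all $s>0$, then $|E[Y](r)-E[\tilde Y](r)|\leq C(1-\eta)d$. Here $C$ depends on $\Psi$ and $M$.
\end{enumerate}
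\end{lem}

\begin{proof}
Part (i) follows from Taylor's formula, because $\int_0^1s\kappa_\eta\,ds=\eta/\Gamma(2-\eta)=1+O(1-\eta)$, while $\int_0^1s^2\kappa_\eta\,ds$ and $\int_1^\infty\kappa_\eta\,ds$ are $O(1-\eta)$.

The first bound in (ii) is $I^\beta e^{Nr}=N^{-\beta}e^{Nr}$, and it implies the second for $s\geq1$. For $s<1$, use that the kernel of $I^\beta$ and its translate by $s$ differ by at most $2s^\beta/\Gamma(1+\beta)\leq3s^\eta$ in $L^1$.

For (iii), write $\Psi(y+e)-\Psi(y)-\nabla\Psi(y)\cdot e=Q(y,e)(e,e)$, where the bilinear form $Q(y,e)$ is bounded and Lipschitz in $(y,e)$. Then (\ref{chain}) holds with
\[
E[Y](r)=\int_0^\infty Q(Y(r),e_s)(e_s,e_s)\,\kappa_\eta(s)\,ds,\qquad e_s=Y(r-s)-Y(r).
\]
The factor multiplying $\kappa_\eta$ is at most $Cm(s)^2$, and it changes by at most $Cd\,m(s)^2$ when $Y$ is replaced by $\tilde Y$. Finally, $\int_0^\infty m^2\kappa_\eta\,ds=2/\Gamma(1-\eta)=O(1-\eta)$.
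\end{proof}

\section{Fractional Einstein's equations in $n+2$ dimensions}\label{eqs}

Consider the line element
\begin{equation}\label{metric}
ds^2=-F(r)dt^2+G(r)dr^2+R(r)\,\hat g_{ij}dy^idy^j,
\end{equation}
where $\hat g$ is an $n$-dimensional metric with Ricci tensor $K\hat g$. The unit sphere has $K=n-1$. Since $\eta\neq\gamma$ requires a length scale, we measure lengths in units of that scale. Define
\begin{equation}\label{defs}
a=\frac{D^\eta F}{2F},\quad b=\frac{D^\eta G}{2G},\quad c=\frac{D^\eta R}{2R},\quad u=\frac{Fa}{G},\quad w=\frac{Rc}{G},\quad S=a+nc .
\end{equation}
Apart from those of $\hat g$, the nonzero symbols (\ref{chr}) are $\Gamma^t_{tr}=a$, $\Gamma^r_{rr}=b$, $\Gamma^i_{rj}=c\delta^i_j$, $\Gamma^r_{tt}=u$ and $\Gamma^r_{ij}=-w\hat g_{ij}$. The off-diagonal components $\mathcal R_{tr}$, $\mathcal R_{ti}$ and $\mathcal R_{ri}$ vanish, and
\begin{align}
\mathcal R_{tt}&=D^\gamma u+u(b-a+nc),\nonumber\\
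\mathcal R_{rr}&=-D^\gamma S-(a^2+nc^2-bS),\label{comps}\\
\mathcal R_{ij}&=\left[K-D^\gamma w-w(a+b+(n-2)c)\right]\hat g_{ij}.\nonumber
\end{align}
For $n=1$, these give the three field equations of \cite{CDM}. Prescribing the source in (\ref{efe}) amounts to prescribing $\mathcal R^\mu{}_\nu=-\mathrm{diag}(\lambda_t,\lambda_r,\lambda_y,\dots,\lambda_y)$. In vacuum, all entries equal $\lambda=-2\Lambda/n$.

We look for a horizon at $r=-\infty$, where $F$ and $G$ vanish like $e^{kr}$ with $k\geq1$. Put
\begin{equation}
\xi=kr,\qquad x=e^\xi,\qquad \sigma=k^{\eta-\gamma},
\end{equation}
and replace $G$ by $k^{\eta+\gamma}G$. The metric becomes
\begin{equation}\label{metric2}
ds^2=-F\,dt^2+k^{\eta+\gamma-2}\,G\,d\xi^2+R\,\hat g_{ij}dy^idy^j .
\end{equation}
From now on all derivatives, including those in (\ref{defs}), are taken with respect to $\xi$. The field equations read
\begin{align}
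\Phi_t&:=D^\gamma u+\sigma u(b-a+nc)=\lambda_tF,\label{Et}\\
\Phi_r&:=D^\gamma S+\sigma(a^2+nc^2-bS)=\lambda_rG,\label{Er}\\
\Phi_y&:=D^\gamma w+\sigma w(a+b+(n-2)c)=\lambda_yR+K.\label{Ey}
\end{align}
It is useful to treat $\sigma$ as an independent parameter. General Relativity is the case $\eta=\gamma=\sigma=1$.

\begin{thm}\label{main}
Let $0<\eta\leq\gamma\leq1$ and $0<\sigma\leq1$, with $(\eta,\sigma)\neq(1,1)$. Let $R_0>0$, and let $\lambda_t,\lambda_r,\lambda_y$ be convergent power series in $x$. There is exactly one triple of power series $f,g,R$ in $x$, with $f(0)=g(0)=1$ and $R(0)=R_0$, such that
\[
F=xf(x),\qquad G=xg(x),\qquad R=R(x)
\]
solve (\ref{Et})--(\ref{Ey}). These series have a positive radius of convergence.

For fixed $\sigma<1$ and $\frac12\leq\eta\leq\gamma\leq1$, they converge on a common disc. On that disc $f,g,R,u,w,S$ depend continuously on $(\eta,\gamma)$ in the uniform norm.
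\end{thm}

\begin{proof}
\emph{Setting.} For $s\geq0$, let $\mathcal A^s$ be the Banach algebra of series $h=\sum h_mx^m$ with norm $\sum(1+m)^s|h_m|$. Take
\[
y=(f-1,\,g-1,\,R-R_0)\in x\mathcal A^{\eta+\gamma}\times x\mathcal A^{\gamma}\times x\mathcal A^{\eta+\gamma}.
\]
Since $D^\eta x^m=m^\eta x^m$, the series $x^{-1}D^\eta F$ and $x^{-1}D^\eta R$ lie in $\mathcal A^\gamma$, and $x^{-1}D^\eta G$ lies in $\mathcal A^0$. Near $y=0$, therefore, $a,c,u,w\in\mathcal A^\gamma$ and $b\in\mathcal A^0$ are analytic functions of $y$. The constant terms of $a$, $b$ and $u$ equal $\frac12$, and that of $c$ is zero. It follows that $\Phi=(\Phi_t,\Phi_r,\Phi_y)$ is an analytic map into $x\mathcal A^0\times x\mathcal A^0\times\mathcal A^0$. Moreover $\Phi(0)=0$; the point $y=0$ is the Rindler metric.

\emph{Linearization.} For $m\geq1$, put
\[
\mu_m=m^\gamma,\qquad \nu_m=(m+1)^\eta-1,\qquad \Delta_m=g_m-f_m,\qquad C_m=\frac{m^\eta R_m}{2R_0},
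\]
and let $\mu_0=0$. At $y=0$, the variations of $a,b,c,u$ have $m$-th coefficients $\frac12\nu_mf_m$, $\frac12\nu_mg_m$, $C_m$ and $\frac12(\nu_mf_m-\Delta_m)$. The variation of $w$ has $(m-1)$-th coefficient $R_0C_m$. Thus the derivative $L$ of $\Phi$ is given by
\begin{align}
(L_y)_{m-1}&=(\mu_{m-1}+\sigma)R_0C_m,\label{L1}\\
(L_r-L_t)_m&=\tfrac12(\mu_m-\sigma\nu_m)\Delta_m+n(\mu_m-\sigma)C_m,\label{L2}\\
(L_t)_m&=\tfrac12\mu_m(\nu_mf_m-\Delta_m)+\tfrac14\sigma\nu_m\Delta_m+\tfrac12\sigma nC_m.\label{L3}
\end{align}
Concavity gives $(2^\eta-1)m^\eta\leq\nu_m\leq m^\eta$, and the upper bound is strict if $\eta<1$. Hence
\begin{equation}\label{gap}
\mu_m-\sigma\nu_m>0\qquad\text{for all }m\geq1 .
\end{equation}

\emph{Uniqueness.} In the nonlinear system, take the coefficient of $x^{m-1}$ in (\ref{Ey}) and those of $x^m$ in (\ref{Et}) and (\ref{Er}). The unknowns $R_m,f_m,g_m$ enter only through (\ref{L1})--(\ref{L3}), and all other terms involve lower indices. By (\ref{gap}), this determines $R_m$, $\Delta_m$ and $f_m$ in turn.

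\emph{Convergence when $\sigma<1$ or $\eta<\gamma$.} Here $\inf_m(1-\sigma\nu_m/\mu_m)>0$. If $\sigma<1$, the infimum is at least $1-\sigma$. If $\eta<\gamma$, use (\ref{gap}) and $\nu_m/\mu_m\to0$. Solving (\ref{L1})--(\ref{L3}) in order then bounds $R-R_0$ in $\mathcal A^{\eta+\gamma}$, $\Delta$ in $\mathcal A^\gamma$ and $f-1$ in $\mathcal A^{\eta+\gamma}$. So $L$ has a bounded inverse.

Replace $K$ by $\epsilon K$ and each source $\lambda_i(x)$ by $\epsilon\lambda_i(\epsilon x)$. The new data tend to zero in every $\mathcal A^s$ as $\epsilon\to0$, so the implicit function theorem gives a solution $(\hat f,\hat g,\hat R)$ for small $\epsilon>0$. Evaluating it at $x/\epsilon$ gives a solution of the original problem for $|x|<\epsilon$.

For fixed $\sigma<1$ and $\eta\geq\frac12$, the bounds on $L^{-1}$ and on $\Phi$ in a fixed ball are uniform in the orders. So are $\epsilon$ and the bounds on the solution. Each coefficient is continuous in $(\eta,\gamma)$ by the recursion, and the last assertion follows on any smaller disc.

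\emph{Convergence when $\sigma=1$ and $\eta=\gamma<1$.} Now we only have $\mu_m-\nu_m\geq2-2^\eta$, and a cancellation is needed. Write $D=D^\eta$. Because
\[
0\leq i^\eta+j^\eta-(i+j)^\eta\leq\min(i,j)^\eta,
\]
the Leibniz defect $h_1Dh_2+h_2Dh_1-D(h_1h_2)$ is a bounded bilinear map $\mathcal A^\eta\times\mathcal A^\eta\to\mathcal A^\eta$. Let $\equiv$ denote equality up to analytic functions of $y$ with values in $\mathcal A^\eta$. We have $D(1/f)\equiv D(1/R)\equiv0$ and $Dg\equiv2gb$. From $a=ug/f$ and $c=wG/R$ we obtain
\[
Da\equiv\frac gfDu+2ab,\qquad Dc\equiv\frac GRDw+2cb .
\]
Also $\Phi_t\equiv Du+ub$, $\Phi_y\equiv Dw+wb$ and $\Phi_r\equiv DS-bS$. Therefore
\[
\Phi_r-\frac gf\Phi_t-n\frac GR\Phi_y\equiv0 ,
\]
so this combination takes values in $x\mathcal A^\eta$. We use it in place of $\Phi_r$, and combine the right-hand sides in the same way. Its linearization has coefficients
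\[
\tfrac12(\mu_m-\nu_m)\Delta_m+n(\mu_m-\mu_{m-1}-2)C_m,
\]
in which the factor multiplying $C_m$ is bounded. Together with (\ref{L1}), this bounds $\Delta$ in $\mathcal A^\eta$, and (\ref{L3}) then bounds $f-1$ in $\mathcal A^{2\eta}$. The new linearization is an isomorphism onto $x\mathcal A^0\times x\mathcal A^\eta\times\mathcal A^0$, and we conclude as before.
\end{proof}

Several consequences follow. First, in vacuum the normalization $f(0)=g(0)=1$ can always be reached by rescaling $t$ and translating $r$. The horizon size $R_0$ and the constant $k$ thus label all solutions of this form with $k\geq1$, which is a Birkhoff-type statement within the analytic static class.

Second, the horizon is regular. Let $N_k^2=k^{\eta+\gamma-2}$ and $X_\pm=\pm e^{(\xi\pm t/N_k)/2}$, so that $x=-X_+X_-$. Then
\begin{equation}
ds^2=N_k^2\left[-4f\,dX_+dX_-+\frac{g-f}{x}\,dx^2\right]+R\,\hat g_{ij}dy^idy^j
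\end{equation}
is analytic and nondegenerate across the bifurcate horizon $X_+X_-=0$. The same series with $x=-e^\xi$ solves the fractional equations just inside it. In vacuum, (\ref{L1}) gives $R_1=2(\lambda R_0+K)/\sigma$. When this is positive, the surfaces just inside the future horizon are trapped.

Third, the coefficients are explicit. For $n=1$, $\Lambda=-1/\ell^2$ and $k=1$, the recursion gives the fractional BTZ black hole
\begin{equation}
F=x+\frac{2x^2}{(2^\eta-1)\ell^2}+O(x^3),\qquad G=F+O(x^3),\qquad R=R_0\left(1+\frac{4x}{\ell^2}+O(x^2)\right).
\end{equation}
On the horizon, its ordinary Einstein tensor has $G^t{}_t=G^r{}_r=ac/G$ and $G^\phi{}_\phi=f_1/2$, where $a$ and $c$ are now computed with ordinary derivatives. Thus
\begin{equation}
G^\mu{}_\nu\big|_{x=0}=\frac1{\ell^2}\,\mathrm{diag}\left(1,\;1,\;\frac1{2^\eta-1}\right).
\end{equation}
This is an anisotropic cosmological constant, exact in both orders. Equations (\ref{chr})--(\ref{efe}) are covariant under constant linear changes of $(t,\phi)$ when the metric depends only on $r$. Boosting before identifying $\phi$, as in \cite{MTZ}, therefore yields rotating solutions as well.

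Fourth, the three sources in Theorem \ref{main} are arbitrary, which settles the Bianchi question for this operator.

\begin{cor}
Let $0<\eta\leq\gamma\leq1$ and $\eta<1$. Near a horizon, any three convergent series in $x$ occur as the independent components of $\mathcal G^\mu{}_\nu$ for a metric (\ref{metric}). In particular, the fractional divergence $\tilde\nabla_\mu\mathcal G^\mu{}_\nu$ does not vanish identically, whichever order in $(0,1]$ is used in $\tilde\nabla$.
\end{cor}
\begin{proof}
The first claim is Theorem \ref{main}. For the second, take $k=1$ and constant sources with $\lambda_t\neq\lambda_r$. Then
\[
\tilde\nabla_\mu\mathcal G^\mu{}_r=a(\lambda_t-\lambda_r)+nc(\lambda_y-\lambda_r),
\]
which tends to $\frac12(\lambda_t-\lambda_r)$ at the horizon.
\end{proof}

\begin{rem}
Formula (\ref{comps}) also bears on the effective charge found in \cite{CDM}. Take the operator $d^\eta$ with $r_0=0$ and the classical BTZ metric at $0<r<r_H$, where the integrals converge. Let $\eta,\gamma\to1$ with $(1-\gamma)/(1-\eta)\to\vartheta$. Every term has its classical limit except
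\[
d^\gamma(r^{-2}d^\eta r^2)=-\frac{4\eta\,\Gamma(1-\eta)\,r^{-\eta-\gamma}}{\Gamma(4-\eta)\Gamma(2-\eta-\gamma)}\longrightarrow-\frac{2(1+\vartheta)}{r^2}.
\]
This adds $\vartheta/r^2$ to $\mathcal R_{rr}$ alone, and hence adds $\vartheta\,(16\pi Gr^2)^{-1}\mathrm{diag}(-1,1,-1)$ to $T^\mu{}_\nu$. These signs differ from those in \cite{CDM}. They describe a massless scalar field proportional to $\ln r$, whereas a radial electric field has $T^t{}_t=T^r{}_r$.
\end{rem}

\section{Classical limit}\label{lim}

The divisors (\ref{gap}) all vanish in General Relativity, so the classical limit is singular. Throughout this section we work in vacuum and assume
\begin{equation}
\lambda\geq0,\qquad \lambda+K/R_0>0 .
\end{equation}
The classical black hole with horizon radius $\rho_0=\sqrt{R_0}$ is
\begin{equation}\label{classical}
ds^2=-\frac{V(\rho)}{V'(\rho_0)^2}dt^2+\frac{d\rho^2}{V(\rho)}+\rho^2\hat g_{ij}dy^idy^j,\qquad \rho V'+(n-1)V=K+\lambda\rho^2,\quad V(\rho_0)=0 .
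\end{equation}
This is BTZ for $n=1$. For $n\geq2$ it includes the Schwarzschild--Tangherlini and Schwarzschild--anti-de Sitter metrics. Since $V'(\rho_0)>0$ and $(\rho^nV')'=2\lambda\rho^n\geq0$, we have $V'>0$ on the whole exterior.

\begin{thm}\label{limit}
There is a radial coordinate $\xi\in(-\infty,\xi_\infty)$, covering the whole exterior $\rho>\rho_0$ of (\ref{classical}), with the following property. Given $\xi_1<\xi_\infty$, $\epsilon>0$ and $0\leq\theta<1$, there are $\sigma<1$ and $\eta_0<1$ such that, whenever
\[
\eta_0<\eta<1,\qquad 0\leq1-\gamma\leq\theta(1-\eta),\qquad k=\sigma^{-1/(\gamma-\eta)},
\]
the black hole of Theorem \ref{main} extends to an exact vacuum solution on all of $\xi\leq\xi_1$. On that region, each of the three coefficients of (\ref{metric2}) differs from its classical value by a relative error less than $\epsilon$.
\end{thm}

The order of limits used in \cite{CDM}, with $\gamma\to1$ first, lies within this range. The proof passes through the system (\ref{Et})--(\ref{Ey}) with $\eta=\gamma=1$ and $\sigma<1$, which consists of ordinary differential equations. We call it the local system.

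\begin{lem}\label{local}
There is a coordinate $\xi$ on the exterior of (\ref{classical}) such that, for every $\xi_1<\xi_\infty$ and all $\sigma<1$ close enough to one, the series solution of the local system extends analytically to $\xi\leq\xi_1$ with $F,G,R,S>0$. As $\sigma\to1$, the functions $F/x$, $G/x$ and $R$ converge uniformly there to those of (\ref{classical}).
\end{lem}

\begin{proof}
Put $\tau=1-\sigma$ and use $z=F$ as the independent variable. Define $U,p,q,h$ by
\begin{equation}\label{vars}
U=\frac{Fa^2}{G},\qquad c=azp,\qquad b=a(1-zq),\qquad h=-\frac{2(a^2+nc^2-bS)}{nG}.
\end{equation}
For the series solution these functions are analytic at $z=0$, where $R=R_0$, $U=\frac14$ and $a=\frac12$. The appendix shows that they satisfy
\begin{gather}
R_z=pR,\qquad U_z=\lambda-U(\sigma np+\tau q),\qquad 2(\ln a)_z=\frac\lambda U-\sigma np-(1+\tau)q,\label{ode1}\\
zh_z+\sigma h=z\Theta,\label{ode2}
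\end{gather}
where $p$, $q$ and $\Theta$ are the following functions of $(z,R,U,h,\tau)$:
\begin{gather}
p=\frac{\Omega}{1+\sqrt{1+(n-1)z\Omega}},\qquad \Omega=\frac{\lambda+K/R+\tau h}{\sigma U},\qquad q=\frac{n\left(p-zp^2-h/2U\right)}{1+nzp},\label{alg}\\
\Theta=p\left\{K/R-\sigma nh-\sigma U\left[(2+(n-1)zp)\,q+(3-n+2(n-1)zp)\,p\right]\right\}.\label{Theta}
\end{gather}
These are analytic wherever $z\geq0$ and $R,U,\Omega>0$, including at $\tau=0$. For bounded $h$, equation (\ref{ode2}) is equivalent to $h(z)=\int_0^z(z'/z)^\sigma\Theta\,dz'$. So (\ref{ode1})--(\ref{ode2}) form a Volterra system whose kernels are bounded by one and depend continuously on $\tau$ in the uniform norm.

At $\tau=0$, the equations for $R$ and $U$ do not contain $h$. By (\ref{classical}), they are solved on the whole exterior by
\[
z=\frac{V(\rho)}{V'(\rho_0)^2},\qquad R=\rho^2,\qquad U=\frac{V'(\rho)^2}{4V'(\rho_0)^2},\qquad p=\frac{2V'(\rho_0)^2}{\rho V'(\rho)}>0 .
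\]
The equation for $h$ is then linear with continuous coefficients, and $\ln a$ follows by quadrature. Both therefore exist on the whole exterior. By Gronwall's inequality, on any compact interval $[0,z_1]$ of this range the Volterra system has a unique solution for small $\tau$, and it converges uniformly as $\tau\to0$.

We recover $\xi$ from $d\xi=dz/(2az)$, that is,
\[
x=z\exp\int_0^z\left(\frac1{2a}-1\right)\frac{dz'}{z'} .
\]
The integrand converges uniformly as $\tau\to0$, because $a(0)=\frac12$ and $a_z$ converges uniformly. With $F=z$ and $G=za^2/U$, this gives the stated convergence. At $\tau=0$ it defines the coordinate $\xi$, and the metric $-z\,dt^2+dz^2/(4zU)+R\hat g$ is (\ref{classical}).

For $\tau>0$, the functions obtained are analytic in $\xi$. By uniqueness they agree with the series solution near $\xi=-\infty$, so they solve the local system throughout. Finally, $S=a(1+nzp)>0$.
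\end{proof}

\begin{lem}\label{nonlocal}
Fix $\sigma<1$, and suppose that the series solution of the local system extends smoothly to $\xi\leq\xi_1$ with $F,G,R,S>0$. For $\eta<1$ close enough to one and $\eta\leq\gamma\leq1$, the series solution of (\ref{Et})--(\ref{Ey}) also extends to a solution on $\xi\leq\xi_1$. As $\eta\to1$, the functions $F/x$, $G/x$ and $R$ converge uniformly there to those of the local solution.
\end{lem}

\begin{proof}
\emph{First-order form.} Let $v=(u,w,S)$ and $Y=(F,R,v)$, and let $Y_*$ be the local solution. By (\ref{defs}),
\[
G=\Psi(Y):=\frac{SFR}{uR+nwF}.
\]
Along $Y_*$ the denominator equals $FRS/G>0$, and it tends to $R_0/2$ at the horizon. We modify $\Psi$ outside a neighbourhood of the closure of the range of $Y_*$, making it smooth with compact support.

With $a=u\Psi/F$ and $c=w\Psi/R$, the field equations are equivalent to
\[
D^\eta F=2u\Psi,\qquad D^\eta R=2w\Psi,\qquad D^\gamma v=A(Y)+\sigma bB,\qquad B=(-u,-w,S).
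\]
Here $A$ collects the terms without $b$, and it is smooth where $F,R>0$. By (\ref{chain}) and the first two equations,
\[
b=\omega\cdot D^\eta v+u\Psi_F+w\Psi_R-\frac{E[Y]}{2\Psi},\qquad \omega=\frac{\nabla_v\Psi}{2\Psi}.
\]
The function $\Psi$ is homogeneous of degree $1$ in $S$ and of degree $-1$ in $(u,w)$. Hence $\omega\cdot B=1$, and $\Pi=B\omega^T$ is a projection. The system becomes
\begin{equation}\label{first}
D^\eta F=2u\Psi,\qquad D^\eta R=2w\Psi,\qquad D^\gamma v=\sigma\,\Pi(Y)D^\eta v+W(Y)-\frac{\sigma E[Y]}{2\Psi}B,
\end{equation}
with $W=A+\sigma(u\Psi_F+w\Psi_R)B$. We abbreviate it as $\mathbf DY=\mathcal N[Y]$. The local solution satisfies it with $\eta=\gamma=1$ and $E=0$.

\emph{Approximate solution.} Choose $\xi_0<\xi_1-1$ so that $e^{\xi_0+1}$ is inside the common disc of Theorem \ref{main}. With a fixed smooth cutoff, let $Y_c$ interpolate between the series solution on $\xi\leq\xi_0$ and $Y_*$ on $\xi\geq\xi_0+1$. By Theorem \ref{main} and Cauchy's estimates, $Y_c\to Y_*$ in $C^2(-\infty,\xi_1]$ as $\eta\to1$. We seek
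\[
Y=Y_c+\mathbf I\zeta,\qquad \mathbf I=\mathrm{diag}(I^\eta,I^\eta,I^\gamma,I^\gamma,I^\gamma),
\]
where $\zeta$ is continuous and vanishes for $\xi\leq\xi_0$. Equation (\ref{first}) is then the fixed point problem
\[
\zeta=\mathcal T\zeta:=\mathcal N[Y_c+\mathbf I\zeta]-\mathbf DY_c\quad\text{on }[\xi_0,\xi_1].
\]
The derivatives depend only on smaller values of $\xi$, so $\mathcal T\zeta(\xi_0)=0$. By Lemma \ref{tools}(i) and (iii), $\mathcal T0\to0$ uniformly as $\eta\to1$.

\emph{Contraction.} For $\xi\in[\xi_0,\xi_1]$, evaluate $\omega$ and $\Pi$ at $Y_*(\xi)$ and define a norm on $\mathbb R^5$ by
\[
|y|_\xi=\max\left(|y_F|,\;|y_R|,\;|\omega\cdot y_v|+|y_v-\Pi y_v|\right).
\]
In this norm $\Pi(Y_*(\xi))$ has norm one. The norms are uniformly equivalent to the Euclidean norm, and $|y|_\xi\leq e^{C_0|\xi-\xi'|}|y|_{\xi'}$ for some $C_0$. Following Bielecki \cite{Bie}, we use an exponential weight,
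\[
\|\zeta\|=\sup_{[\xi_0,\xi_1]}e^{N(\xi_1-\xi)}|\zeta(\xi)|_\xi,\qquad N\geq C_0+1 .
\]
Then $\|I^{\gamma-\eta}\zeta\|\leq(N-C_0)^{\eta-\gamma}\|\zeta\|\leq\|\zeta\|$.

On a small ball $\|\zeta\|\leq\delta$, Lemma \ref{tools} gives $|Y-Y_c|\leq C\delta$ and uniform bounds on $D^\eta v$ and on the constant $M$ of part (iii). Here and below, $C$ is independent of $N,\delta,\eta,\gamma$. For $\zeta,\tilde\zeta$ in the ball, put $d=\|\zeta-\tilde\zeta\|$. The difference $\mathcal T\zeta-\mathcal T\tilde\zeta$ has four contributions.
\begin{enumerate}
\item The principal term $\sigma\Pi(Y_*)I^{\gamma-\eta}(\zeta-\tilde\zeta)_v$ has norm at most $\sigma d$.
\item Replacing $\Pi(Y_*)$ by $\Pi(Y)$ in that term adds at most $C(\delta+\sup|Y_c-Y_*|)d$.
\item Differences of smooth functions of $Y$, multiplied by bounded factors, add at most $CN^{-1/2}d$, by Lemma \ref{tools}(ii).
\item The difference of the remainders $E$ adds at most $C(1-\eta)d$, by Lemma \ref{tools}(ii) and (iii).
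\end{enumerate}
Fix $N$ large and $\delta$ small. For $\eta$ close to one, $\mathcal T$ then has Lipschitz constant at most $(1+\sigma)/2<1$. Since $\|\mathcal T0\|\to0$, it also maps the ball into itself, and its fixed point tends to zero.

Thus $Y\to Y_*$ uniformly on $[\xi_0,\xi_1]$, where $x$ is bounded below. On $\xi\leq\xi_0$, the convergence of $F/x$, $G/x$ and $R$ is part of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limit}]
For the stated $k$ we have $k^{\eta-\gamma}=\sigma$, and the factor in (\ref{metric2}) satisfies
\[
\sigma^{(1+\theta)/(1-\theta)}\leq k^{\eta+\gamma-2}=\sigma^{(2-\eta-\gamma)/(\gamma-\eta)}\leq\sigma .
\]
Choose $\sigma$ so close to one that this factor, and the ratios of the local to the classical coefficients in Lemma \ref{local}, are as close to one as required. This is possible because the classical $F/x$, $G/x$ and $R$ are bounded away from zero on $\xi\leq\xi_1$. Then choose $\eta_0$ by Lemma \ref{nonlocal}.
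\end{proof}

\section{Conclusions}\label{concl}

With the terminal of the derivative at the horizon, the fractional Einstein equations have vacuum black hole solutions in every dimension $n+2\geq3$. These solve the full nonlinear system with no supporting matter, and their horizons are analytic. The failure of the Bianchi identity is what makes them unique: the nonzero divisors (\ref{gap}) turn the classically redundant equation into an equation for the radial coordinate. The BTZ and Schwarzschild(--anti-de Sitter) black holes are recovered on arbitrarily large parts of their exteriors.

Some questions remain open. We have not determined the behaviour of the solutions at infinity for fixed orders, so we do not assign them an asymptotic mass or temperature. Theorem \ref{limit} lets the constant $k$, which is pure gauge in General Relativity, grow as the orders approach one. We have not proved convergence at fixed $k$ or along $\gamma=\eta$, although Theorem \ref{main} provides solutions in both cases. It would also be of interest to allow fractional derivatives along a spherical horizon, and to treat the variational equations of \cite{Calc} with their additional tensor kept separate from the matter.

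\section{Appendix}

We derive (\ref{ode1})--(\ref{Theta}). Let $\eta=\gamma=1$, and let a prime denote $d/d\xi$. Put $j=a+(n-1)c$ and $X=a^2+nc^2-bS$. In vacuum, (\ref{Et}), (\ref{Ey}) and (\ref{Er}) become
\begin{align}
a'&=-(1+\tau)a(a-b)-\sigma nac+\lambda G,\label{a1}\\
c'&=-(1+\tau)c(c-b)-\sigma cj+(\lambda+K/R)G,\label{a2}\\
S'&=-\sigma X+\lambda G.
\end{align}
Using $S'=a'+nc'$ and $h=-2X/(nG)$, we find
\begin{equation}\label{a3}
\tau h=\frac{\sigma c(a+j)}{G}-\lambda-\frac KR .
\end{equation}
Next, $[c(a+j)]'=2ca'+2jc'$. With (\ref{a1}), (\ref{a2}) and the identity $a^2+jc+nac+j^2=S(a+j)$, this gives
\[
[c(a+j)]'-2bc(a+j)=-2\sigma Sc(a+j)-2\tau c\left[2a^2+2jc-b(a+j)\right]+2G\left(\lambda S+jK/R\right).
\]
Now differentiate (\ref{a3}), using $G'=2bG$, $R'=2cR$ and $S=j+c$. Every surviving term contains a factor $\tau$, and dividing by it leaves
\begin{equation}\label{a4}
h'=-2\sigma Sh+\frac{2cK}{R}-\frac{2\sigma c}{G}\left[2a^2+2jc-b(a+j)\right].
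\end{equation}

Finally, substitute (\ref{vars}) and $d/d\xi=2az\,d/dz$. Equation (\ref{a3}) becomes $2p+(n-1)zp^2=\Omega$, whose root regular at $z=0$ is the one in (\ref{alg}). The definition of $h$ gives the formula for $q$. The relation $R'=2cR$ gives $R_z=pR$, and (\ref{a1}) gives the equation for $\ln a$. The equation for $U$ follows from $(\ln U)'=2(a-b)+2a'/a$. Since
\[
2a^2+2jc-b(a+j)=a^2z\left[(2+(n-1)zp)\,q+(3-n+2(n-1)zp)\,p\right]
\]
and $ac/G=pU$, equation (\ref{a4}) is (\ref{ode2}) with $\Theta$ given by (\ref{Theta}).

\end{document}
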